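\documentclass[a4paper,10pt]{article}

\usepackage{amssymb, amsmath, amsthm, enumerate}

\newcommand \la{\lambda}
\newcommand \al{\alpha}
\newcommand \ve{\varepsilon}
\newcommand \id{\mathrm{id}}
\newcommand \Ker{\mathrm{Ker}\,}
\newcommand \Tr{\mathrm{Tr}\,}
\newcommand \ad{\mathrm{ad}}
\newcommand \ric{\mathrm{ric}}
\newcommand \g{\mathfrak{g}}
\newcommand \n{\mathfrak{n}}
\newcommand \ag{\mathfrak{a}}
\newcommand \vg{\mathfrak{v}}
\newcommand \z{\mathfrak{z}}
\newcommand \so{\mathfrak{so}}
\newcommand \cR{\mathcal{R}}
\newcommand \ip[2]{\langle #1, #2 \rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Homogeneous Einstein manifolds with nonpositive curvature operator}
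\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
By a theorem of Tachibana, a compact Einstein manifold with nonnegative curvature operator is locally symmetric.
In 1991, Wolter conjectured the same for homogeneous Einstein manifolds with nonpositive curvature operator.
We prove this conjecture and extend it to locally homogeneous manifolds with harmonic curvature.
We also show that nonpositive complex sectional curvature does not suffice: the nonsymmetric rank-one Einstein
solvmanifolds of eigenvalue type $(1<2)$ with this property are exactly the Damek--Ricci spaces whose nilradical
has a two-dimensional center.
\end{abstract}

\section{Introduction}
\label{s:intro}

A sign condition on the curvature operator $\cR$ of a Riemannian manifold has very different consequences in the
positive and in the negative case. If $\cR \ge 0$, the Bochner technique applies, and S.~Tachibana \cite{T} proved
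that a compact manifold with $\cR \ge 0$ is locally symmetric as soon as it is Einstein or, more generally, has
harmonic curvature. For compact Einstein manifolds the hypothesis has since been relaxed to nonnegative isotropic
curvature \cite{Br} and to conditions on partial sums of the eigenvalues of $\cR$ \cite{PW, LP}.

If $\cR \le 0$, the curvature term in the Bochner formula has the wrong sign, and neither the Einstein condition nor
homogeneity alone forces the manifold to be symmetric (Examples~\ref{ex:soliton} and \ref{ex:inhom}).
\emph{Wolter's Conjecture} \cite{W} (see also \cite{O1, O2}) says that together they do:
\emph{a simply connected homogeneous Einstein manifold with nonpositive curvature operator is a symmetric space.}

For the sectional curvature the corresponding statement is false. The Damek--Ricci spaces \cite{DR, BTV} are
homogeneous, Einstein and nonpositively curved, and most of them are not symmetric. There are even continuous families
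of negatively curved homogeneous Einstein metrics, obtained by deforming the quaternionic hyperbolic spaces
$\mathbb{H}H^n, \; n \ge 3$, and the Cayley hyperbolic plane \cite{H}.

To our knowledge, the strongest previous results on the conjecture are those of W.~Obata, who proved it for K\"ahler
manifolds \cite{O1} and for almost K\"ahler manifolds of negative sectional curvature \cite{O2}. In this paper we
prove it in general.

\bigskip

By the structure theory of J.~Heber \cite{H} and J.~Lauret \cite{L}, it is enough to consider metric solvable Lie
algebras $\g$ of \emph{Iwasawa type} (see Section~\ref{s:facts}). The Levi-Civita connection of $\g$ is a linear map
$L: \g \to \so(\g), \; LX = \nabla_X$, and we call $P = -\cR - LL^*$ the \emph{reduced curvature operator}.
For an algebra of Iwasawa type, $\cR \le 0$ is equivalent to $P \ge 0$. Proposition~\ref{p:nablaR} expresses the
covariant derivative of the curvature tensor through the failure of the eigenvectors of $P$ to be derivations of
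$\g$. When $P \ge 0$ and the curvature is harmonic, two trace identities show that the image of $P$ consists of
derivations. This gives the algebraic core of the paper.

\begin{theorem}\label{th:iwasawa}
A metric solvable Lie algebra of Iwasawa type with harmonic curvature and nonpositive curvature operator has
parallel curvature tensor.
\end{theorem}

Wolter's Conjecture is a consequence.

\begin{theorem}\label{th:wolter}
A homogeneous Einstein manifold with nonpositive curvature operator is either flat or a symmetric space of
noncompact type.
\end{theorem}

The converse is classical. Together with Tachibana's theorem, Theorem~\ref{th:wolter} yields the following.

\begin{corollary*}
A homogeneous Einstein manifold with semidefinite curvature operator is locally symmetric. If the curvature operator
is negative definite, the manifold is a real hyperbolic space.
\end{corollary*}

As in the compact case, the Einstein condition can be weakened.

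\begin{theorem}\label{th:harmonic}
A homogeneous manifold with harmonic curvature and nonpositive curvature operator is the Riemannian product of a flat
torus, a Euclidean space and a symmetric space of noncompact type (some factors may be absent). A locally homogeneous
manifold with these two properties is locally symmetric.
\end{theorem}

In the last part of the paper we ask whether the curvature assumption can be weakened as well. A manifold has
\emph{nonpositive complex sectional curvature} if $\ip{\cR(U \wedge V)}{\bar U \wedge \bar V} \le 0$ for all complex
tangent vectors $U, V$. This condition lies between $\cR \le 0$ and nonpositive sectional curvature. With the opposite
sign, it forces a compact Einstein manifold to be locally symmetric \cite{Br}. The noncompact homogeneous
counterpart of this fact fails, and we determine all the exceptions in the class containing the Damek--Ricci spaces
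and the deformations mentioned above.

\begin{theorem}\label{th:complex}
A rank-one Einstein solvmanifold of eigenvalue type $(1<2; q, p)$ has nonpositive complex sectional curvature if and
only if it is a symmetric space or a Damek--Ricci space with $p=2$. In particular, nonsymmetric homogeneous Einstein
manifolds of nonpositive complex sectional curvature exist in every dimension $4m+3, \; m \ge 1$.
\end{theorem}

We do not know whether other eigenvalue types give further nonsymmetric examples.

Section~\ref{s:facts} fixes the notation and states the results we quote. In Section~\ref{s:reduced} we study the
reduced curvature operator and prove Theorem~\ref{th:iwasawa}. Theorems~\ref{th:wolter} and \ref{th:harmonic} are
deduced from it in Section~\ref{s:appl}. Section~\ref{s:2step} contains the proof of Theorem~\ref{th:complex}.

\section{Preliminaries}
\label{s:facts}

All manifolds are connected. A \emph{solvmanifold} is a simply connected solvable Lie group with a left-invariant
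Riemannian metric.

Let $\g$ be a metric Lie algebra with an orthonormal basis $\{E_k\}$. We identify $\Lambda^2\g$ with $\so(\g)$ by
$(X \wedge Y)Z = \ip{X}{Z}Y - \ip{Y}{Z}X$ and use the inner product $\ip{K}{N} = -\frac12 \Tr KN$ on $\so(\g)$. Then
\begin{equation}\label{eq:wedge}
\ip{K}{X \wedge Y} = \ip{KX}{Y}, \qquad [K, X \wedge Y] = KX \wedge Y + X \wedge KY .
\end{equation}
The Levi-Civita connection assigns to $X \in \g$ the operator $\nabla_X \in \so(\g)$ given by
\begin{equation}\label{eq:koszul}
2\ip{\nabla_XY}{Z} = \ip{[X,Y]}{Z} - \ip{[Y,Z]}{X} + \ip{[Z,X]}{Y}.
\end{equation}
The vector $H = \sum_k \nabla_{E_k}E_k$ satisfies $\ip{H}{X} = \Tr \ad_X$, so $H \perp [\g,\g]$.

We view the curvature tensor as the symmetric operator $R$ on $\so(\g)$ defined by
\[
R(X \wedge Y) = [\nabla_X, \nabla_Y] - \nabla_{[X,Y]} .
\]
The curvature operator, normalized to be the identity for the unit sphere, is $\cR = -R$. Thus \emph{the curvature
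operator is nonpositive if and only if $R \ge 0$}. By \eqref{eq:wedge},
\begin{equation}\label{eq:covR}
(\nabla_XR)(N) = [\nabla_X, R(N)] - R([\nabla_X, N]), \qquad N \in \so(\g).
\end{equation}
The curvature is \emph{harmonic} if $\sum_k (\nabla_{E_k}R)(E_k \wedge Y) = 0$ for all $Y$. By the second Bianchi
identity this means that the Ricci tensor is a Codazzi tensor, so every Einstein metric has harmonic curvature.

\begin{definition}\label{d:iwasawa}
A metric solvable Lie algebra $\g$ with $\n = [\g,\g] \ne 0$ is \emph{of Iwasawa type} if $\ag = \n^\perp$ is abelian,
the operator $\ad_A$ is symmetric and nonzero for every nonzero $A \in \ag$, and there is $A_0 \in \ag$ such that
$\ad_{A_0}$ is positive definite on $\n$. Its \emph{rank} is $\dim \ag$.
\end{definition}

For such an algebra $H \in \ag$, and \eqref{eq:koszul} gives
\begin{equation}\label{eq:nablaA}
\nabla_A = 0, \qquad \nabla_XA = -\ad_A X, \qquad R(A \wedge X) = -\nabla_{[A,X]}
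\qquad (A \in \ag, \; X \in \g).
\end{equation}

The following known results will be used in Section~\ref{s:appl}.

\begin{enumerate}[(i)]
\item A homogeneous manifold of nonpositive sectional curvature is the Riemannian product of a flat torus and a simply
connected homogeneous manifold \cite{Wf}. The latter is isometric to a solvmanifold \cite{Wf, He, AW}.

\item A nonflat Einstein solvmanifold is isometric to a solvmanifold whose metric Lie algebra is of Iwasawa type. This
is \cite[Theorem 4.10]{H} for nonunimodular algebras with $[\g,\g]^\perp$ abelian, and these two properties always
hold by \cite{D} and \cite{L}, respectively.

\item A solvmanifold with harmonic curvature has parallel Ricci tensor \cite{AB}. We need this only in nonpositive
sectional curvature, where it already follows from \cite[Proposition 3]{DA}.

\item A locally homogeneous manifold of nonpositive Ricci curvature is locally isometric to a homogeneous
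manifold \cite{S}.
\end{enumerate}

For $K, N \in \so(\g)$, we write $K \otimes K$ and $K \odot N$ for the symmetric operators on $\so(\g)$ that send $B$ to
$\ip{K}{B}K$ and to $\ip{K}{B}N + \ip{N}{B}K$, respectively. An element $K \in \so(\g)$ acts on trilinear forms by
\[
(K \cdot \beta)(X,Y,Z) = -\beta(KX,Y,Z) - \beta(X,KY,Z) - \beta(X,Y,KZ).
\]
This action is skew-symmetric and preserves the space of alternating forms.

\section{Reduced curvature operator. Proof of Theorem~\ref{th:iwasawa}}
\label{s:reduced}

At first, $\g$ is an arbitrary metric Lie algebra. Define $L: \g \to \so(\g)$ by $LX = \nabla_X$. Then
\[
L^*(X \wedge Y) = \sum\nolimits_k \ip{\nabla_{E_k}X}{Y} E_k, \qquad
LL^* = \sum\nolimits_k \nabla_{E_k} \otimes \nabla_{E_k}.
\]

\begin{definition}\label{d:P}
The \emph{reduced curvature operator} of $\g$ is the symmetric operator $P = R - LL^*$ on $\so(\g)$.
\end{definition}

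By the spectral theorem we can write
\begin{equation}\label{eq:spectral}
P = \sum\nolimits_\al \ve_\al \, K_\al \otimes K_\al, \qquad \ve_\al = \pm 1,
\end{equation}
where the $K_\al$ are mutually orthogonal nonzero elements of the image of $P$. For $K \in \so(\g)$ and
$X, Y, Z \in \g$, set
\begin{gather*}
C_K(X) = [K, \nabla_X] - \nabla_{KX} \in \so(\g), \qquad C_\al = C_{K_\al}, \\
T(X,Y) = [X,Y] + L^*(X \wedge Y), \qquad \tau(X,Y,Z) = \ip{T(X,Y)}{Z}.
\end{gather*}

\begin{proposition}\label{p:nablaR}
Let $\g$ be a metric Lie algebra.

(a) The form $\tau$ is alternating. More precisely,
\begin{gather}
2\tau(X,Y,Z) = \ip{[X,Y]}{Z} + \ip{[Y,Z]}{X} + \ip{[Z,X]}{Y}, \label{eq:tau} \\
[\nabla_X, \nabla_Y] = \nabla_{T(X,Y)} + P(X \wedge Y). \label{eq:comm}
\end{gather}

(b) $\nabla_XR = -\sum_\al \ve_\al \, K_\al \odot C_\al(X)$ for all $X \in \g$.

(c) $\sum_k (\nabla_{E_k}R)(E_k \wedge Y) = \sum_\al \ve_\al \bigl( C_\al(K_\al Y) - \ip{K_\al H}{Y} K_\al \bigr)$
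for all $Y \in \g$.
\end{proposition}

\begin{proof}
(a) We have $\tau(X,Y,Z) = \ip{[X,Y]}{Z} + \ip{\nabla_ZX}{Y}$, so \eqref{eq:tau} follows from \eqref{eq:koszul}.
To get \eqref{eq:comm}, substitute $R = LL^* + P$ into $[\nabla_X,\nabla_Y] = \nabla_{[X,Y]} + R(X \wedge Y)$.

(b) By \eqref{eq:covR}, $\nabla_XR$ is the commutator of the skew-symmetric operator $N \mapsto [\nabla_X, N]$ with
$R$. The commutator of that operator with $K \otimes K$ is $[\nabla_X, K] \odot K$. Hence
\[
\nabla_XR = \sum\nolimits_k [\nabla_X, \nabla_{E_k}] \odot \nabla_{E_k}
+ \sum\nolimits_\al \ve_\al [\nabla_X, K_\al] \odot K_\al .
\]
By \eqref{eq:comm}, \eqref{eq:spectral} and \eqref{eq:wedge}, the first sum equals
\[
\sum\nolimits_{k,l} \tau(X,E_k,E_l) \, \nabla_{E_l} \odot \nabla_{E_k}
+ \sum\nolimits_{\al,k} \ve_\al \ip{K_\al X}{E_k} \, K_\al \odot \nabla_{E_k}.
\]
Here the first term vanishes, because $\tau$ is alternating and $\odot$ is symmetric. The second term is
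$\sum_\al \ve_\al K_\al \odot \nabla_{K_\al X}$. As $\nabla_{K_\al X} + [\nabla_X, K_\al] = -C_\al(X)$, this
proves (b).

(c) For $K \in \so(\g)$, equation \eqref{eq:wedge} gives
\[
\sum\nolimits_k (K \odot C_K(E_k))(E_k \wedge Y)
= \sum\nolimits_k \ip{KE_k}{Y} C_K(E_k) + \sum\nolimits_k \ip{C_K(E_k)E_k}{Y} K .
\]
The first sum on the right is $-C_K(KY)$. For the second one, the skew-symmetry of $K$ gives
\[
\sum\nolimits_k C_K(E_k)E_k = KH - \sum\nolimits_{k,l} \ip{KE_k}{E_l} (\nabla_{E_k}E_l + \nabla_{E_l}E_k) = KH.
\]
Now (c) follows from (b).
\end{proof}

For algebras of Iwasawa type, $P$ is a Schur complement of $R$, and so it inherits the sign of $R$.

\begin{lemma}\label{l:schur}
Let $\g = \ag \oplus \n$ be of Iwasawa type.

1. $P(A \wedge X) = 0$ for all $A \in \ag, \; X \in \g$. Every $K$ in the image of $P$ satisfies $K\ag = 0$ and
$K\n \subset \n$.

2. $R \ge 0$ if and only if $P \ge 0$.
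\end{lemma}

\begin{proof}
1. By \eqref{eq:nablaA} and the symmetry of $\ad_A$,
\begin{equation}\label{eq:LA}
L^*(A \wedge X) = -\sum\nolimits_k \ip{\ad_AE_k}{X} E_k = -[A,X].
\end{equation}
So $LL^*(A \wedge X) = -\nabla_{[A,X]} = R(A \wedge X)$. If $K$ is in the image of $P$, it is orthogonal to $\Ker P$,
and therefore $\ip{KA}{X} = \ip{K}{A \wedge X} = 0$. Being skew-symmetric, $K$ then preserves $\n = \ag^\perp$.

2. If $P \ge 0$, then $R = LL^* + P \ge 0$. Conversely, suppose $R \ge 0$ and let $N \in \so(\g)$. Since $L\ag = 0$,
the vector $L^*N$ lies in $\n$, so $L^*N = [A_0, X]$ for some $X \in \n$. Put $N' = N + A_0 \wedge X$. Then $L^*N' = 0$
by \eqref{eq:LA}, and $N' - N \in \Ker P$. Hence $\ip{PN}{N} = \ip{PN'}{N'} = \ip{RN'}{N'} \ge 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:iwasawa}]
By Lemma~\ref{l:schur}, all the $\ve_\al$ in \eqref{eq:spectral} equal $1$, and $K_\al \ag = 0$. In particular,
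$K_\al H = 0$. The curvature is harmonic, so Proposition~\ref{p:nablaR}(c) gives
\begin{equation}\label{eq:key}
\sum\nolimits_\al C_\al(K_\al X) = 0 \qquad \text{for all } X \in \g.
\end{equation}
By Proposition~\ref{p:nablaR}(b), it suffices to deduce from \eqref{eq:key} that all the $C_\al$ vanish.

We first show that the $K_\al$ commute with $\ad_A$ for every $A \in \ag$. Write $D = \ad_A$. From \eqref{eq:nablaA}
and $K_\al A = 0$ we get
\begin{equation}\label{eq:CA}
C_\al(X)A = K_\al \nabla_X A - \nabla_{K_\al X}A = [D, K_\al]X .
\end{equation}
Applying the operator \eqref{eq:key} to $A$ therefore gives $\sum_\al [D,K_\al]K_\al = 0$. Multiply this by $D$ and take
the trace. Since
\[
\Tr (D[D,K]K) = \Tr (D^2K^2 - DKDK) = -\tfrac12 \Tr ([D,K]^2),
\]
we obtain $\sum_\al \Tr ([D,K_\al]^2) = 0$. The operators $[D,K_\al]$ are symmetric, so they all vanish.

By \eqref{eq:CA} we now have $C_\al(X)A = 0$. Also $C_\al(A) = 0$, as $\nabla_A = 0$ and $K_\al A = 0$. It remains to
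prove that $\ip{C_\al(X)Y}{Z} = 0$ for $X,Y,Z \in \n$. For the rest of the proof, all trilinear forms are restricted
to $\n$.

Let $\omega(X,Y,Z) = \ip{\nabla_XY}{Z}$. By the definition of $C_\al$ and by \eqref{eq:koszul} and \eqref{eq:tau},
\[
\ip{C_\al(X)Y}{Z} = (K_\al \cdot \omega)(X,Y,Z), \qquad \omega(X,Y,Z) = \tau(X,Y,Z) - \ip{[Y,Z]}{X}.
\]
Let $\n = \oplus_{\la > 0} \n_\la$ be the orthogonal decomposition into the eigenspaces of the derivation $\ad_{A_0}$.
Then $[\n_\la, \n_\mu] \subset \n_{\la+\mu}$, and by the first step every $K_\al$ preserves every $\n_\la$. Take
$X \in \n_\la, \; Y \in \n_\mu, \; Z \in \n_\nu$.

If $\la \ne \mu + \nu$, then $\ip{[Y,Z]}{X} = 0$, so $\omega(X,Y,Z) = \tau(X,Y,Z)$. If $\la = \mu + \nu$, then
$\ip{[X,Y]}{Z} = \ip{[Z,X]}{Y} = 0$, because all the eigenvalues are positive. In that case
$2\tau(X,Y,Z) = \ip{[Y,Z]}{X}$, so $\omega(X,Y,Z) = -\tau(X,Y,Z)$. Consequently,
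\begin{equation}\label{eq:sign}
K_\al \cdot \omega = \pm K_\al \cdot \tau \quad \text{on } \n_\la \times \n_\mu \times \n_\nu,
\end{equation}
where the sign depends on $(\la,\mu,\nu)$ but not on $\al$.

It follows from \eqref{eq:key} and \eqref{eq:sign} that
\[
\sum\nolimits_\al (K_\al \cdot \tau)(K_\al X, Y, Z) = 0
\]
for eigenvectors $X,Y,Z \in \n$ of $\ad_{A_0}$, and hence for all $X,Y,Z \in \n$. The forms $K_\al \cdot \tau$ are
alternating, so the same holds with $K_\al$ moved to the second or to the third argument. Adding the three equations
gives $\sum_\al K_\al \cdot (K_\al \cdot \tau) = 0$. Taking the inner product with $\tau$, we find
$\sum_\al \|K_\al \cdot \tau\|^2 = 0$. By \eqref{eq:sign}, $K_\al \cdot \omega = 0$ for every $\al$. So all the
$C_\al$ vanish, and $\nabla R = 0$.
\end{proof}

\begin{remark}
By \eqref{eq:koszul} and the relation $[X,Y] = \nabla_XY - \nabla_YX$, the equation $C_K = 0$ says exactly that the
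skew-symmetric operator $K$ is a derivation of $\g$. The proof thus shows that the image of $P$ consists of
derivations.
\end{remark}

\section{Applications of Theorem~\ref{th:iwasawa}}
\label{s:appl}

The labels (i)--(iv) below refer to the list in Section~\ref{s:facts}.

\begin{proof}[Proof of Theorem~\ref{th:wolter}]
Let $M$ be a homogeneous Einstein manifold with $\cR \le 0$. Its sectional curvature is nonpositive, so $M$ is flat
if the Einstein constant is zero. Otherwise the Ricci curvature is negative. Then $M$ has no torus factor and is a
solvmanifold by (i). By (ii), we may assume that its metric Lie algebra is of Iwasawa type, and
Theorem~\ref{th:iwasawa} gives $\nabla R = 0$. Being complete and simply connected, $M$ is a symmetric space. It is of
noncompact type because its Ricci curvature is negative.
\end{proof}

\begin{proof}[Proof of the Corollary]
The case $\cR \le 0$ is Theorem~\ref{th:wolter}. If $\cR \ge 0$, the manifold is either flat or, by Myers' theorem,
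compact, and \cite{T} applies. In a symmetric space the image of $R$ lies in the holonomy algebra, which annihilates
$R$. So if $\cR$ is definite, the curvature tensor is invariant under all rotations of the tangent space, and the
sectional curvature is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:harmonic}]
By (i), a homogeneous manifold with $\cR \le 0$ is the product of a flat torus and a solvmanifold $M'$. If the curvature
is harmonic, the Ricci tensor of $M'$ is parallel by (iii). Every non-Euclidean de Rham factor of $M'$ is then
Einstein. It is also homogeneous and has nonpositive curvature operator, so by Theorem~\ref{th:wolter} it is a
symmetric space of noncompact type. The second assertion follows from the first one and (iv).
\end{proof}

The next two examples show that the Einstein condition in Theorem~\ref{th:wolter} cannot be replaced by the Ricci
soliton equation, and that homogeneity cannot be replaced by completeness. Both metrics are well known.

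\begin{example}\label{ex:soliton}
Let $\g$ have an orthonormal basis $A, E_1, \ldots, E_n$ with $[E_i,E_j] = 0$ and $[A,E_i] = \la_iE_i$, where the
$\la_i$ are positive and not all equal. Then $\nabla_{E_i} = \la_i E_i \wedge A$, so
$R(A \wedge E_i) = \la_i^2 A \wedge E_i$ and $R(E_i \wedge E_j) = \la_i\la_j E_i \wedge E_j$. The curvature operator is
negative definite and the sectional curvature is not constant, so the solvmanifold is not symmetric. It is a Ricci
soliton, since $\ric + (\sum_i \la_i^2)\,\id$ is a derivation of $\g$.
\end{example}

\begin{example}\label{ex:inhom}
For $n \ge 4$ and a small $a > 0$, let $V(r) = r^2 - 1 + a r^{3-n}$, and let $r_0$ be the largest root of $V$. Let
$g_0$ be the metric of curvature $-1$ on $\mathbb{R}H^{n-2}$. The metric $V^{-1}dr^2 + V d\theta^2 + r^2 g_0$, with
$r \ge r_0$ and $\theta$ of period $4\pi/V'(r_0)$, is a complete Einstein metric on $\mathbb{R}^n$ (compare \cite{FP}).
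The eigenvalues of its curvature operator are $-V''/2, \; -V'/(2r)$ and $-(1+V)/r^2$. They are uniformly close to $-1$
but are not constant.
\end{example}

\section{Two-step nilradical. Proof of Theorem~\ref{th:complex}}
\label{s:2step}

Throughout this section, inner products and operators are extended to the complexifications by (bi)linearity, and
$\|X\|^2 = \ip{X}{\bar X}$. For a complex bivector $\sigma$, put
\[
h(\sigma) = \ip{R\sigma}{\bar\sigma} = \|L^*\sigma\|^2 + \ip{P\sigma}{\bar\sigma}.
\]
The complex sectional curvature is nonpositive if and only if $h(U \wedge V) \ge 0$ for all $U, V \in \g^{\mathbb{C}}$.

\subsection{Reduction to Damek--Ricci spaces}
\label{ss:reduction}

A rank-one Einstein solvmanifold of Iwasawa type has \emph{eigenvalue type} $(1<2;q,p)$ if, after scaling, its Lie
algebra is an orthogonal sum $\g = \mathbb{R}A \oplus \vg \oplus \z$, where $\|A\| = 1, \; \dim \vg = q \ge 1$,
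$\dim \z = p \ge 1$, and $\ad_A$ equals $\frac12 \id$ on $\vg$ and $\id$ on $\z$. The remaining brackets are given by
the operators $J_Z \in \so(\vg), \; Z \in \z$, defined by $\ip{J_ZX}{Y} = \ip{[X,Y]}{Z}$. We extend them by zero to $\g$,
fix an orthonormal basis $Z_1, \ldots, Z_p$ for $\z$, and write $J_a = J_{Z_a}$.

The solvmanifold is a \emph{Damek--Ricci space} if $J_Z^2 = -\|Z\|^2 \id_\vg$ for all $Z$, so that $\vg$ is a Clifford
module. Every Clifford module gives an Einstein solvmanifold in this way. It is symmetric precisely when $p = 1$, or
$p=3$ and $J_1J_2J_3 = \pm \id_\vg$, or $(p,q) = (7,8)$. The smallest possible $q$ for $p = 1, \ldots, 9$ is
$2,4,4,8,8,8,8,16,32$, respectively, and $q \ge 2^{\lfloor p/2 \rfloor}$ in general (see \cite{BTV} for all of this).

For $X, Y \in \vg$ and $Z, Z' \in \z$, equations \eqref{eq:koszul} and \eqref{eq:tau} give
\begin{gather*}
\nabla_Z = Z \wedge A - \tfrac12 J_Z, \qquad
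\nabla_X = \tfrac12 \bigl(X \wedge A + \sum\nolimits_a J_aX \wedge Z_a \bigr), \\
T(X,Y) = \tfrac12 [X,Y], \qquad T(Z,X) = \tfrac12 J_ZX, \qquad T(Z,Z') = 0.
\end{gather*}
It follows that
\begin{equation}\label{eq:Lstar}
\begin{aligned}
L^*(X \wedge A) &= \tfrac12 X, & L^*(X \wedge Z) &= -\tfrac12 J_ZX, \\
L^*(X \wedge Y) &= -\tfrac12 [X,Y], \qquad & L^*(Z \wedge Z') &= 0,
\end{aligned}
\end{equation}
and, by \eqref{eq:comm} and \eqref{eq:wedge},
\begin{equation}\label{eq:PZX}
P(Z \wedge X) = \tfrac12 Z \wedge X + \tfrac14 \sum\nolimits_a Z_a \wedge (J_ZJ_a + J_aJ_Z)X .
\end{equation}

\begin{lemma}\label{l:DR}
A rank-one Einstein solvmanifold of eigenvalue type $(1<2;q,p)$ with nonpositive complex sectional curvature is a
Damek--Ricci space.
\end{lemma}

\begin{proof}
Let $Z \in \z$ be a unit vector. The Ricci curvatures in the directions of $A$ and $Z$ are $-\frac{q}{4} - p$ and
$-\frac14 \Tr J_Z^2 - \frac{q}{2} - p$, respectively. So the Einstein condition gives $\Tr J_Z^2 = -q$.

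Let $X \in \vg^{\mathbb{C}}$ be a unit vector with $J_ZX = i\mu X, \; \mu \in \mathbb{R}$, and let
$\sigma = X \wedge (Z + i\mu A)$. Then $L^*\sigma = 0$ by \eqref{eq:Lstar}. By Lemma~\ref{l:schur} and \eqref{eq:PZX},
\[
0 \le h(\sigma) = \ip{P(Z \wedge X)}{Z \wedge \bar X} = \tfrac12 (1-\mu^2).
\]
Thus the $q$ eigenvalues of $-J_Z^2$ on $\vg$ are at most $1$, and their sum is $q$. Hence $J_Z^2 = -\id_\vg$.
\end{proof}

From now on $\g$ is the Lie algebra of a Damek--Ricci space. Then $P$ vanishes on $\z \wedge \vg$ by \eqref{eq:PZX}.
For $X, Y \in \vg^{\mathbb{C}}$, denote
\[
c_a = \ip{J_aX}{Y}, \qquad c_{ab} = \ip{J_aJ_bX}{Y}, \qquad d_a = \ip{J_aX \wedge J_aY}{\bar X \wedge \bar Y}.
\]
The remaining components of $P$ are again found from \eqref{eq:comm} and \eqref{eq:wedge}:
\begin{align*}
P(Z_a \wedge Z_b) &= Z_a \wedge Z_b + \tfrac12 J_aJ_b \qquad (a \ne b), \\
P(X \wedge Y) &= \tfrac14 \Bigl( X \wedge Y + \sum\nolimits_a (J_aX \wedge J_aY + c_aJ_a) \Bigr)
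+ \tfrac12 \sum\nolimits_{a<b} c_{ab} \, Z_a \wedge Z_b .
\end{align*}
So for $\sigma = X \wedge Y + \sum_{a<b} s_{ab} Z_a \wedge Z_b$ we have $\|L^*\sigma\|^2 = \frac14 \sum_a |c_a|^2$ and
\begin{equation}\label{eq:Pform}
\ip{P\sigma}{\bar\sigma} = \tfrac14 \Bigl( \|X \wedge Y\|^2 + \sum\nolimits_a (d_a + |c_a|^2) \Bigr)
+ \sum\nolimits_{a<b} \bigl( |s_{ab}|^2 + \mathrm{Re} \, (\bar s_{ab} c_{ab}) \bigr).
\end{equation}

Symmetric spaces of noncompact type have $R \ge 0$. So Theorem~\ref{th:complex} follows from Lemma~\ref{l:DR} and
Lemmas~\ref{l:p=2} and \ref{l:p>2} below.

\subsection{The case $p=2$}
\label{ss:p=2}

Here $q = 4m, \; m \ge 1$, and the space is nonsymmetric of dimension $4m+3$.

\begin{lemma}\label{l:p=2}
Every Damek--Ricci space with $p=2$ has nonpositive complex sectional curvature.
\end{lemma}

\begin{proof}
Let $X, Y$ be the $\vg^{\mathbb{C}}$-components of $U, V \in \g^{\mathbb{C}}$. Modulo $\Ker P$, we have
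$U \wedge V = X \wedge Y + s Z_1 \wedge Z_2$ for some $s \in \mathbb{C}$. By \eqref{eq:Pform},
$h(U \wedge V) \ge |s + \frac12 c_{12}|^2 + \frac14 \Phi$, where
\[
\Phi = \|X \wedge Y\|^2 + d_1 + d_2 + |c_1|^2 + |c_2|^2 - |c_{12}|^2 .
\]
We show that $\Phi \ge 0$. As $\Phi$ is a Hermitian form in $X \wedge Y$, we may assume that $X, Y$ are orthonormal
for the Hermitian product and that $c = c_{12}$ is real.

Let $N_a$ be the Hermitian $2 \times 2$ matrix obtained by compressing $iJ_a$ to the span of $X$ and $Y$, and let
$t_a = \frac12 \Tr N_a$. Then $d_a = -\det N_a \ge -t_a^2$. A rotation of the basis $Z_1, Z_2$ changes neither $\Phi$
nor $J_1J_2$, so we may assume that $t_2 = 0$. With $t = t_1$, we get
\begin{equation}\label{eq:Phi}
\Phi \ge 1 - t^2 - c^2 + |c_2|^2, \qquad |t| \le 1, \quad |c| \le 1.
\end{equation}

Consider $\vg^{\mathbb{C}} \oplus \vg^{\mathbb{C}}$ as a real Euclidean space whose inner product $(\cdot\,|\,\cdot)$
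is the real part of the Hermitian product. The operators
\[
S_1(x,y) = (iJ_1x, \, iJ_1y), \qquad S_2(x,y) = (J_1J_2 \bar y, \, -J_1J_2 \bar x)
\]
are orthogonal involutions, and $S_1S_2(x,y) = S_2S_1(x,y) = (-iJ_2 \bar y, \, iJ_2 \bar x)$. Therefore
$(\id \pm S_1)(\id \pm S_2) \ge 0$ for all four choices of the signs. For $w = (X,Y)$ we have
\[
(w\,|\,w) = 2, \qquad (S_1w\,|\,w) = 2t, \qquad (S_2w\,|\,w) = -2c, \qquad |(S_1S_2w\,|\,w)| \le 2|c_2|.
\]
Hence $|c_2| \ge |t| + |c| - 1$. If $|t| + |c| \le 1$, then $\Phi \ge 0$ directly from \eqref{eq:Phi}. Otherwise
\[
\Phi \ge 1 - t^2 - c^2 + (|t|+|c|-1)^2 = 2(1-|t|)(1-|c|) \ge 0. \qedhere
\]
\end{proof}

In agreement with Theorem~\ref{th:wolter}, the curvature operator of these spaces is indefinite: the formula for $P$
gives $\ip{PK}{K} = -\frac14 \|K\|^2$ for $K = J_1J_2$.

\subsection{The case $p \ge 3$}
\label{ss:p>2}

\begin{lemma}\label{l:p>2}
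A Damek--Ricci space with $p \ge 3$ and nonpositive complex sectional curvature is symmetric.
\end{lemma}

\begin{proof}
Let $x \in \vg$ be a unit vector, let $F = J_1J_2$, and put
\[
X = \tfrac{1}{\sqrt2}(x - iFx), \qquad Y = J_3J_1 \bar X, \qquad \eta = \tfrac{1}{\sqrt2}(Z_1 - iZ_2).
\]
Then $X, Y$ are orthonormal for the Hermitian product, $FX = iX, \; FY = iY, \; J_\eta X = 0$ and
$J_{\bar\eta}X = \sqrt2 J_1X$. By \eqref{eq:Lstar}, the bivector $X \wedge \eta$ is annihilated by $L^*$. It is also
annihilated by $P$, and hence by $R$.

Let $\zeta$ lie in the complex span of $Z_3, \ldots, Z_p$. For $\ve > 0$ we have
\[
0 \le h\bigl((X + \ve\zeta) \wedge (Y + \ve^{-1}\eta)\bigr)
= h(X \wedge Y + \zeta \wedge \eta + \ve \, \zeta \wedge Y).
\]
Letting $\ve \to 0$ and using \eqref{eq:Pform}, we get
\[
\tfrac14 \Bigl(1 + \sum\nolimits_a (d_a + 2|c_a|^2)\Bigr) + \|\zeta\|^2
+ \sqrt2 \, \mathrm{Re} \, \ip{J_{\bar\zeta}J_1X}{Y} \ge 0 .
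\]
Minimizing over $\zeta$ gives
\begin{equation}\label{eq:test}
1 + \sum\nolimits_a (d_a + 2|c_a|^2) \ge 2 \sum\nolimits_{a \ge 3} |\ip{J_aJ_1X}{Y}|^2 .
\end{equation}

To express \eqref{eq:test} in terms of $x$, let $S$ be a real endomorphism of $\vg$. If $SF = FS$, then
$\ip{SX}{\bar X} = \ip{Sx}{x} + i\ip{Sx}{Fx}$. If $SF = -FS$, then $\ip{SX}{\bar X} = 0$ and
$\ip{SX}{X} = \ip{Sx}{x} - i\ip{Sx}{Fx}$. We also have
\[
c_a = \ip{J_1J_3J_aX}{\bar X}, \qquad
d_a = \ip{J_aX}{\bar X}\ip{J_aY}{\bar Y} + |\ip{J_1J_3J_aX}{X}|^2 .
\]
With $t = \ip{J_1J_2J_3x}{x}$, these formulas give
\[
|c_1|^2 = |c_2|^2 = t^2, \quad c_3 = 0, \quad d_1 = d_2 = 0, \quad d_3 = -t^2, \quad \ip{J_3J_1X}{Y} = 1,
\]
and, for $a \ge 4$,
\begin{gather*}
c_a = 0, \qquad |\ip{J_aJ_1X}{Y}|^2 = \ip{J_1J_2J_3J_ax}{x}^2, \\
d_a = \ip{J_ax}{J_1J_2x}^2 + \ip{J_ax}{J_1J_3x}^2 + \ip{J_ax}{J_2J_3x}^2 .
\end{gather*}
So \eqref{eq:test} says that, for every unit vector $x \in \vg$,
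\begin{equation}\label{eq:testx}
3t^2 + \sum\nolimits_{a \ge 4} d_a \ge 1 + 2\sum\nolimits_{a \ge 4} \ip{J_1J_2J_3J_ax}{x}^2 .
\end{equation}

If $p=3$, then $t$ never vanishes, by \eqref{eq:testx}. The symmetric involution $J_1J_2J_3$ is therefore
$\pm \id_\vg$, and the space is symmetric.

Now suppose that $p \ge 4$ and $(p,q) \ne (7,8)$; we derive a contradiction. By the bounds on $q$ in
Section~\ref{ss:reduction}, we have $q > 4(p-5)$. Let $\vg_+$ be the $(+1)$-eigenspace of the symmetric involution
$J_1J_2J_3J_4$. It has dimension $q/2$, because $J_1$ anticommutes with this involution. We claim that there is a unit
vector $x \in \vg_+$ with $\ip{J_ax}{Fx} = 0$ for all $a \ge 5$.

For $p=4$ there is nothing to check. For $p \ge 5$, the operators $S_a = J_aF, \; a \ge 5$, are pairwise anticommuting
symmetric involutions of $\vg_+$. The operator $J_1J_3$ preserves $\vg_+$ and anticommutes with $S_5$, so both
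eigenspaces of $S_5$ in $\vg_+$ have dimension $q/4 > p-5$. Choose a unit vector $x_1$ in one of them, and a unit vector
$x_2$ in the other one orthogonal to $S_6x_1, \ldots, S_px_1$. The operators $S_a, \; a \ge 6$, interchange the two
eigenspaces, so $x = (x_1+x_2)/\sqrt2$ satisfies $\ip{S_ax}{x} = 0$ for all $a \ge 5$. This proves the claim.

For this $x$ we also have $t = 0$ and $\ip{J_4x}{Fx} = 0$, since $J_1J_2J_3$ and $J_4F$ anticommute with
$J_1J_2J_3J_4$. The vectors $J_ax$ are orthonormal, so Bessel's inequality gives
\[
\sum\nolimits_{a \ge 4} d_a \le 0 + \|J_1J_3x\|^2 + \|J_2J_3x\|^2 = 2.
\]
Thus the left-hand side of \eqref{eq:testx} is at most $2$, while the right-hand side is at least $3$. This
contradiction leaves only $(p,q) = (7,8)$, which is the Cayley hyperbolic plane.
\end{proof}

\begin{thebibliography}{BTV}

\bibitem[AB]{AB} I.~Aberaouze, M.~Boucetta, \emph{Left invariant Riemannian metrics with harmonic curvature are
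Ricci-parallel in solvable Lie groups and Lie groups of dimension $\le 6$}, J. Geom. Phys. \textbf{177} (2022), 104517.

\bibitem[AW]{AW} R.~Azencott, E.~N.~Wilson, \emph{Homogeneous manifolds with negative curvature. I}, Trans. Amer.
Math. Soc. \textbf{215} (1976), 323--362.

\bibitem[BTV]{BTV} J.~Berndt, F.~Tricerri, L.~Vanhecke, \emph{Generalized Heisenberg groups and Damek--Ricci harmonic
spaces}, Lecture Notes in Math. \textbf{1598}, Springer, 1995.

\bibitem[Br]{Br} S.~Brendle, \emph{Einstein manifolds with nonnegative isotropic curvature are locally symmetric},
Duke Math. J. \textbf{151} (2010), 1--21.

\bibitem[DA]{DA} J.~E.~D'Atri, \emph{Codazzi tensors and harmonic curvature for left invariant metrics}, Geom. Dedicata
\textbf{19} (1985), 229--236.

\bibitem[DR]{DR} E.~Damek, F.~Ricci, \emph{A class of nonsymmetric harmonic Riemannian spaces}, Bull. Amer. Math. Soc.
\textbf{27} (1992), 139--142.

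\bibitem[D]{D} I.~Dotti Miatello, \emph{Ricci curvature of left invariant metrics on solvable unimodular Lie groups},
Math. Z. \textbf{180} (1982), 257--263.

\bibitem[FP]{FP} J.~Fine, B.~Premoselli, \emph{Examples of compact Einstein four-manifolds with negative curvature},
J. Amer. Math. Soc. \textbf{33} (2020), 991--1038.

\bibitem[H]{H} J.~Heber, \emph{Noncompact homogeneous Einstein spaces}, Invent. Math. \textbf{133} (1998), 279--352.

\bibitem[He]{He} E.~Heintze, \emph{On homogeneous manifolds of negative curvature}, Math. Ann. \textbf{211} (1974),
23--34.

\bibitem[L]{L} J.~Lauret, \emph{Einstein solvmanifolds are standard}, Ann. of Math. \textbf{172} (2010), 1859--1877.

\bibitem[LP]{LP} X.~Li, P.~Petersen, \emph{Tachibana's theorem revisited}, preprint, 2026, arXiv:2609.36226.

\bibitem[O1]{O1} W.~Obata, \emph{Homogeneous K\"ahler Einstein manifolds of nonpositive curvature operator}, Tohoku
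Mathematical Publications, 2007.

\bibitem[O2]{O2} W.~Obata, \emph{Negatively curved homogeneous almost K\"ahler Einstein manifolds with nonpositive
curvature operator}, Osaka J. Math. \textbf{44} (2007), 483--489.

\bibitem[PW]{PW} P.~Petersen, M.~Wink, \emph{New curvature conditions for the Bochner technique}, Invent. Math.
\textbf{224} (2021), 33--54.

\bibitem[S]{S} A.~Spiro, \emph{A remark on locally homogeneous Riemannian spaces}, Results Math. \textbf{24} (1993),
318--325.

\bibitem[T]{T} S.~Tachibana, \emph{A theorem on Riemannian manifolds of positive curvature operator}, Proc. Japan Acad.
\textbf{50} (1974), 301--302.

\bibitem[Wf]{Wf} J.~A.~Wolf, \emph{Homogeneity and bounded isometries in manifolds of negative curvature}, Illinois
J. Math. \textbf{8} (1964), 14--18.

\bibitem[W]{W} T.~H.~Wolter, \emph{Homogeneous manifolds with nonpositive curvature operator}, Geom. Dedicata
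\textbf{37} (1991), 361--370.

\end{thebibliography}

\end{document}
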